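\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\erb}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\BDR}{\mathrm{BDR}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\entry}{\mathrm{entry}}

\title{The Languages of Rational Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Rational graphs are infinite automata whose edges are given by finite
  transducers. They accept the context-sensitive languages, and Carayol
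  and Meyer asked what they accept when their degree is bounded. We
  determine this class up to a logarithmic factor in alternating time:
  it contains $\ATIME[n]$ and is contained in $\ATIME[n\log n]$. We also
  show that rational graphs of bounded degree can be determinized, and
  that their languages are deterministic context-sensitive. They
  therefore miss some context-sensitive language, unless linearly
  bounded machines can be determinized and the quadratic simulation of
  space by alternating time can be made almost linear. The bound
  $\ATIME[n\log n]$ also holds for one-way cellular automata, whatever
  their running time.
\end{abstract}

\section{Introduction}

Each level of the Chomsky hierarchy is accepted by a natural class of
finitely presented graphs \cite{CK02}. For context-sensitive languages,
the best known such class is that of \emph{rational graphs}
\cite{Morvan00}, whose vertices are words and whose edge relations are
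recognized by finite transducers. Morvan and Stirling \cite{MS01} proved
that these graphs accept exactly the context-sensitive languages. Rispal
\cite{Rispal02} showed that synchronized transducers are enough, and
Carayol and Meyer \cite{CM06a} showed that one may use rational graphs of
finite out-degree with a single initial vertex.

All these constructions guess very long words, either in the choice of the
initial vertex or along edges leaving vertices of very large degree. An
automaton in the usual sense starts from one state and has boundedly many
choices at each step. In \cite{CM06b}, Carayol and Meyer accordingly
proposed a hierarchy of five classes of graphs of bounded degree: finite,
regular, rational, linearly bounded and Turing graphs. Four of them accept
the four families of the Chomsky hierarchy. The languages of the
remaining class, the rational graphs, were left undetermined. In
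particular, they asked whether these are all the context-sensitive
languages.

Let $\BDR$ be the class of languages accepted by rational graphs of
bounded out-degree, from one vertex to a rational set of vertices. Our
main result is
\begin{equation}\label{eq:main}
  \ATIME[n]\ \subseteq\ \BDR\ \subseteq\ \ATIME[n\log n]\cap\DSPACE[n],
\end{equation}
where $\ATIME$ denotes time on alternating Turing machines. Bounding the
degree thus changes the resource that a rational graph measures, from
nondeterministic space to alternating time. For comparison, the classical
simulation of a context-sensitive language, even a deterministic one,
takes alternating time $n^2$ \cite{Savitch70,CKS81}.

We first characterize $\BDR$ as linear time on machines whose instructions
are rational functions. Alternation adds no power to these machines, and
their computations can be carried out in real time. It follows that
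rational graphs of bounded out-degree can be determinized, that their
languages are closed under complement, and that the first inclusion of
\eqref{eq:main} holds.

The central part of the paper is the bound $\ATIME[n\log n]$. A path of
length $n$ amounts to $O(n)$ sweeps of finite automata, in both
directions, over words of exponential length. One sweep can be checked in
alternating linear time by binary search. We show how all the sweeps can
share one search, at the cost of a logarithmic factor. The same bound
follows for one-way cellular automata, whose power relative to
deterministic linear space is a long-standing question
\cite{Dyer80,IJ87,CIV88}.

Finally, we compare rational graphs with linearly bounded machines. We do
not decide unconditionally whether $\BDR$ contains all context-sensitive
languages, but \eqref{eq:main} shows what either answer would entail. A
positive answer would solve Kuroda's problem \cite{Kuroda64} by proving
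$\DSPACE[n]=\NSPACE[n]$, and would place both classes in
$\ATIME[n\log n]$. A negative answer would separate uniform
$\mathrm{NC}^1$ from $\mathrm{NL}$. If inputs may be padded by a
polylogarithmic factor, the question is equivalent to asking whether
linear space is contained in quasi-linear alternating time.

\section{Preliminary Definitions}

A \emph{graph} labeled by a finite non-empty alphabet $\Sigma$ is a set
$G\subseteq V\times\Sigma\times V$. We write $u\erb{a}v$ for its edges. It
has \emph{bounded out-degree} if the number of edges leaving a vertex is
bounded by a constant. It is \emph{deterministic} if an edge is determined
by its source and its label. Given $I,F\subseteq V$, we write $L(G,I,F)$
for the set of labels of paths from $I$ to $F$. This set contains the
empty word $\eps$ when $I\cap F\neq\emptyset$.

\subsection{Space and alternating time}

We use multitape Turing machines, and all resource bounds are understood
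up to additive and multiplicative constants. Logarithms are in base $2$.
The context-sensitive languages form the class $\NSPACE[n]$
\cite{Kuroda64}, and the deterministic ones the class $\DSPACE[n]$. The
class $\ATIME[t(n)]$ consists of the languages accepted by alternating
machines which halt within $t(n)$ steps on every branch. By
\cite{Savitch70,CKS81},
\begin{equation}\label{eq:cks}
  \ATIME[n]\subseteq\DSPACE[n]\subseteq\NSPACE[n]\subseteq\ATIME[n^2].
\end{equation}
We write $\mathrm{NL}$ for nondeterministic logarithmic space, and
$\mathrm{ALOGTIME}$ for alternating logarithmic time with random access to
the input. The latter is the usual uniform version of $\mathrm{NC}^1$
\cite{Ruzzo81}.

\subsection{Rational graphs}

A relation on $\Gamma^*$ is \emph{rational} if it is accepted by a finite
automaton with labels in
$(\Gamma\cup\{\eps\})\times(\Gamma\cup\{\eps\})$, called a
\emph{transducer}. A \emph{rational function} is a rational relation which
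is a partial function. Rational relations are closed under union,
concatenation, star, composition and restriction to a rational domain, and
their domains are rational \cite{Berstel79}. Hence a rational function can
be defined by cases over rational sets, and can always be extended to a
total one. A relation is \emph{synchronized} if a finite automaton
recognizes it by reading both words in parallel, once they are padded on
the right to a common length.

\begin{definition}
  A graph with vertices in $\Gamma^*$ is \emph{rational} (resp.\
  \emph{synchronized}) if each of its relations $\erb{a}$ is. The class
  $\BDR$ consists of the languages $L(G,\{i\},F)$, where $G$ is a rational
  graph of bounded out-degree, $i$ is a word and $F$ is a rational set.
\end{definition}

As in \cite{CM06b}, the degree bound applies to the whole graph. We use it
through the following result.

\begin{theorem}[\cite{Weber96}]\label{thm:weber}
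  A rational relation in which every word has at most $k$ images is a
  union of $k$ rational functions.
\end{theorem}

We also need Sch\"utzenberger's description of rational functions by
\emph{bimachines}. Let $[$ and $]$ be two end-markers not in $\Gamma$.

\begin{theorem}[\cite{Schutzenberger61,Berstel79}]\label{thm:bim}
  For every total rational function $f$ on $\Gamma^*$, there are complete
  deterministic finite automata $P$ and $Q$ and a word-valued map $\gamma$
  with the following property. Let $u\in\Gamma^*$ and
  $x_0\cdots x_r=[u]$. Let $p_i$ be the state of $P$ after reading
  $x_0\cdots x_{i-1}$, and $q_i$ the state of $Q$ after reading
  $x_r\cdots x_{i+1}$. Then
  \[
    [f(u)]=\gamma(p_0,x_0,q_0)\cdots\gamma(p_r,x_r,q_r),
  \]
  and the first factor begins with the left end-marker.
\end{theorem}

This form is obtained by applying the classical theorem to the function
$[u]\mapsto f(u)$, and adding each end-marker to the output produced when
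it is read.

\section{Transducer Machines}

\subsection{Definition}

It is easier to program with several words than with a single vertex, so
we introduce the following model.

\begin{definition}
  A \emph{transducer machine} has finitely many registers, each holding a
  word over a finite alphabet, and finitely many control states. Each
  state carries one instruction of one of the following kinds:
  \begin{itemize}
  \item apply a total rational function to one register and go to a given
    state;
  \item go to one of two states, according to whether a register belongs
    to a given rational set;
  \item branch existentially or universally between two states;
  \item accept or reject.
  \end{itemize}
  The machine is \emph{deterministic} if it has no branching instruction.
  It starts with its input in the first register, the others being empty,
  and acceptance is defined as for alternating Turing machines. It works
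  in \emph{linear time} if, for some constant $c$, every branch on an
  input of length $n$ halts within $c(n+1)$ instructions.
\end{definition}

Registers communicate only through the control state, so copying a word
takes time proportional to its length. A register can serve as a stack, a
queue or a unary counter, and it can be cleared in one instruction.

We encode a configuration by its control state followed by the contents of
the registers, with a fresh separator between them. Once we fix the
successors to be taken at branching instructions, one step of the machine
is a rational function on these encodings. Indeed it is a finite union,
with disjoint rational domains, of concatenations of functions acting on
single registers. We let halting configurations be fixed points.

\subsection{Computing characteristic words}

Let $L\subseteq\Sigma^*$ and $d=|\Sigma|+1$. We identify $\Sigma$ with the
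non-zero digits of $D=\{0,\dots,d-1\}$. For an integer $r\geq0$, let
$\langle r\rangle_m$ be the word formed by its $m$ lowest digits in base
$d$, least significant first.

The \emph{characteristic word} $\chi_m$ of $L$ is the binary word with
positions $0,\dots,d^m-1$ whose letter at position $r$ is $1$ if and only
if erasing the zeros of $\langle r\rangle_m$ gives a word of $L$. For
$a\in\Sigma$, let $\sigma_a$ be the rational function which keeps the
letters at positions congruent to $a$ modulo $d$. For $w=a_1\cdots a_n$,
let $\sigma_w$ apply $\sigma_{a_1},\dots,\sigma_{a_n}$ in this order. If
$n\leq m$, the first letter of $\sigma_w(\chi_m)$ comes from the position
whose digits are $w0^{m-n}$. Hence
\begin{equation}\label{eq:select}
  |w|\leq m\quad\Longrightarrow\quad
  \bigl(w\in L\iff\sigma_w(\chi_m)\text{ begins with }1\bigr).
\end{equation}

\begin{lemma}\label{lem:table}
  Suppose that a transducer machine accepts $L$ in linear time. Then some
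  deterministic transducer machine computes $\chi_m$ from $1^m$ in $O(m)$
  instructions, for all $m\geq1$.
\end{lemma}

\begin{proof}
  Let $M$ accept $L$ in time $c(n+1)$, and let $T=c(m+1)$. For $x,y\in D$,
  let $S_{x,y}$ be the one-step function of $M$ which takes the first
  successor at an existential instruction if and only if $x=0$, and at a
  universal instruction if and only if $y=0$. An input of length at most
  $m$, with initial configuration $z$, is accepted if and only if
  \begin{equation}\label{eq:qbf}
    \exists e_{2T}\,\forall e_{2T-1}\cdots\exists e_2\,\forall e_1:\quad
    S_{e_2,e_1}(\cdots S_{e_{2T},e_{2T-1}}(z)\cdots)
    \text{ is accepting},
  \end{equation}
  where all variables range over $D$.

  A rational function cannot place two copies of an arbitrary word side by
  side. We therefore create room for all computations before starting any
  of them. A \emph{table} is a word $z_0\$z_1\$\cdots z_{N-1}\$$, where
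  $\$$ is a fresh symbol. Applying a fixed rational function to every
  entry $z_r$ is a single instruction. The machine proceeds as follows,
  using $1^m$ to count the iterations.
  \begin{enumerate}
  \item Starting from $\$$, it applies the morphism $\$\mapsto\$^d$
    exactly $2T+m$ times. This gives a table of $d^{2T+m}$ empty entries.
  \item It applies $2T+m$ times the following left-to-right transducer:
    append to each entry the number, modulo $d$, of earlier entries all of
    whose digits are $d-1$. If $z_r=\langle r\rangle_j$ for all $r$, then
    entry $r$ is preceded by $\lfloor r/d^j\rfloor$ such entries, so it
    becomes $\langle r\rangle_{j+1}$. The last $m$ digits are written in a
    marked copy of $D$.
  \item It replaces the marked part of each entry by the initial
    configuration of $M$ on the corresponding word, with zeros erased.
    Each entry now has the form $e_1\cdots e_{2T}\,z$.
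  \item It applies $T$ times to every entry the function
    $u\,y\,x\,z\mapsto u\,S_{x,y}(z)$, where $u\in D^*$, $x,y\in D$ and
    $z$ is a configuration. The factorization is unique because $z$ begins
    with a control state.
  \item It replaces each entry, together with its separator, by $1$ if the
    entry is accepting and by $0$ otherwise.
  \item It replaces each block of $d$ consecutive bits by its conjunction,
    then each block of $d$ bits of the result by its disjunction. This
    pair of instructions is performed $T$ times.
  \end{enumerate}
  The last step evaluates the quantifiers of \eqref{eq:qbf} from the
  innermost outwards, for all marked parts at once. Its result is
  $\chi_m$, and $O(m)$ instructions have been used.
\end{proof}

\subsection{Equivalence of all definitions}

A graph must give its answer as soon as the last letter has been read. The
next proof achieves this by preparing characteristic words in advance.

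\begin{theorem}\label{thm:equiv}
  For any language $L$, the following statements are equivalent:
  \begin{enumerate}
  \item $L\in\BDR$;
  \item $L$ is accepted, from one vertex to a rational set, by a rational
    graph in which every word has exactly one outgoing edge of each label
    and at most one incoming edge;
  \item a deterministic transducer machine accepts $L$ in linear time;
  \item a transducer machine accepts $L$ in linear time.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implications $2\Rightarrow1$ and $3\Rightarrow4$ are immediate.

  $1\Rightarrow4$ and $2\Rightarrow3$: By Theorem~\ref{thm:weber}, each
  relation $\erb{a}$ is a finite union of rational functions. The machine
  writes the initial vertex in a register. For each input letter, it
  existentially chooses one of the corresponding functions and applies it,
  rejecting if it is undefined. It then tests whether the result is final.
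  Under statement 2, no choice is needed.

  $4\Rightarrow2$: We define a deterministic program with registers
  $A,B,C,U,V$, besides those needed for Lemma~\ref{lem:table}. Initially
  $A=\chi_1$, $C=1$ and all other registers are empty. The program runs an
  endless sequence of \emph{rounds}. A round starting with $C=1^m$ does
  the following.
  \begin{enumerate}
  \item[(a)] It sets $C$ to $1^{2m}$ and computes $\chi_{2m}$ in $B$.
  \item[(b)] While $U$ is not empty, it moves the last letter of $U$ to
    the front of $V$.
  \item[(c)] While $V$ is not empty, it moves the first letter $a$ of $V$
    to the end of $U$ and applies $\sigma_a$ to $B$.
  \end{enumerate}
  The test which finds $V$ empty ends the round and exchanges the names of
  $A$ and $B$, which are kept in the control state.

  Fix a constant $K$. For $a\in\Sigma$, let $f_a$ be the rational function
  on configurations which applies $\sigma_a$ to $A$, appends $a$ to $V$,
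  and then executes $K$ instructions of the program. We extend it to a
  total function on $\Gamma^*$, where $\Gamma$ is the alphabet of
  configurations. To \emph{read} $a$ is to apply $f_a$.

  We claim that, for $K$ large enough, whenever a round starts with
  $C=1^m$, the word $w$ read so far satisfies
  \[
    |w|\leq m/2,\qquad UV=w,\qquad A=\sigma_w(\chi_m).
  \]
  This holds initially. Consider a round at whose start it holds. As long
  as at most $m$ letters have been read in all, the round executes at most
  $c'm$ instructions, where $c'$ depends neither on $m$ nor on $K$. This
  follows from Lemma~\ref{lem:table} and the fact that each of the loops
  (b) and (c) handles each letter at most once. Take $K>2c'$. Before
  letter number $m+1$ is read, at least $Km/2>c'm$ instructions are
  available to the round. So the round ends when $|w|\leq m$. At that
  point, loop (c) has processed all the letters of $w$ in order, so the
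  claim holds for the next round.

  Throughout the round we have $A=\sigma_w(\chi_m)$ and $|w|\leq m$. By
  \eqref{eq:select}, the graph with edges $u\erb{a}f_a(u)$ accepts $L$
  from the initial configuration to the rational set $F$ of configurations
  in which $A$ begins with $1$.

  It remains to bound the in-degree. Let
  $\Delta=\Gamma\cup\{\circ,\bullet\}$, with two fresh letters, and let
  $\pi$ be the morphism erasing these two letters. Let $\kappa$ encode the
  letters of $\Sigma\cup\Delta$ by distinct words of equal length over
  $\{\circ,\bullet\}$. For $v\in\Delta^*$, define $g_a(v)$ by running the
  bimachine of $f_a$ on $[v]$, with $\circ$ and $\bullet$ changing no
  state and producing no output. In the output, omit the end-markers,
  insert $\kappa(y)$ before the contribution of each letter $y$ of $v$,
  and put $\kappa(a)$ in front. The function $g_a$ is rational, and
  $\pi(g_a(v))=f_a(\pi(v))$. Erasing the letters of $\Gamma$ from $g_a(v)$
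  gives $\kappa(av)$, so $g_a(v)$ determines both $a$ and $v$. The graph
  with edges $v\erb{a}g_a(v)$, the same initial vertex and final set
  $\pi^{-1}(F)$ satisfies statement 2.
\end{proof}

In particular, $\BDR$ is also the class of languages of deterministic
rational graphs with one initial vertex. It does not change if the
in-degree is bounded as well as the out-degree.

\section{Structural Properties}

\subsection{Comparison with existing work}

The closest classical model is the \emph{one-way cellular automaton}
\cite{Dyer80}. On a non-empty input of length $n$, it has $n$ finite-state
cells, initialized with the input letters. At each step, every cell
changes its state according to a fixed function of its own state and that
of its left neighbor. The first cell sees a constant border symbol. The
input is accepted if the last cell ever enters an accepting state, with no
restriction on time. We write $\OCA$ for the resulting class of languages.

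Chang, Ibarra and Vergis \cite{CIV88} proved that one-way arrays with
serial input simulate alternating linear time and are closed under
complement. Ibarra and Jiang \cite{IJ87} proved these arrays equivalent to
one-way cellular automata, so that
$\ATIME[n]\subseteq\OCA\subseteq\DSPACE[n]$. Lemma~\ref{lem:table} is an
exhaustive search in the same spirit, and also resembles the constructions
for vector machines in \cite{PS76}. Theorem~\ref{thm:equiv} differs in
that the simulated machine itself applies rational functions to words of
exponential length. In the other direction, Terrier \cite{Terrier10}
simulates one-way cellular automata by Boolean circuits based on parallel
prefix computation. We know of no earlier bound on the alternating time of
the whole class $\OCA$, or of $\BDR$, substantially below $n^2$.

The question of \cite{CM06b} is not settled by recent progress on
space-bounded computation. Hoza's theorem $\mathrm{NL}=\mathrm{UL}$ (see
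\cite{PV26}) makes linearly bounded machines unambiguous, but not
deterministic. The recent simulations of nondeterministic time $t$ in
space $o(t)$ (see \cite{BenDaniel26}) give context-sensitive languages
outside nondeterministic linear time, but they do not cover alternating
time.

\subsection{Languages}

\begin{proposition}\label{prop:lower}
  The classes $\ATIME[n]$ and $\OCA$ are contained in $\BDR$.
\end{proposition}

\begin{proof}
  A transducer machine simulates each tape of an alternating Turing
  machine by two stacks, with constant overhead. So the first inclusion
  follows from Theorem~\ref{thm:equiv}.

  Consider a one-way cellular automaton with $c$ states. If it accepts an
  input of length $n$, it does so in one of its first $c^n$
  configurations. Call the word formed by the first $c^n$ states of a cell
  its \emph{history}. It is obtained from the history of the left neighbor
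  by a deterministic letter-to-letter transducer, which depends only on
  the initial state of the cell. A transducer machine builds the history
  of the border by applying a morphism $n$ times. It then applies one
  transducer per input letter, and tests whether the result contains an
  accepting state.
\end{proof}

Thus deterministic rational graphs accept all context-free languages, as
these are accepted in nondeterministic linear time. Since polynomial space
equals alternating polynomial time \cite{CKS81}, padding shows that they
also accept PSPACE-complete languages.

Two sub-classes of rational graphs are conjectured in
\cite[Table~1]{CM06a} to miss some context-sensitive language:
synchronized graphs of finite degree with one initial vertex, and
sequential synchronous graphs (which are deterministic) with the powers of
one letter as initial vertices. Both are covered by the next statement.

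\begin{proposition}\label{prop:sub}
  Let $F$ be a rational set.
  \begin{enumerate}
  \item If $G$ is a synchronized graph of finite out-degree and $i$ is a
    word, then $L(G,\{i\},F)\in\ATIME[n]$.
  \item If $G$ is a rational graph of bounded out-degree and $x$ is a
    letter, then $L(G,x^*,F)\in\BDR$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  1. An edge of $G$ increases length by at most a constant \cite{CM06b}.
  So, for an input $w$ of length $n$, there is a power of two $m=O(n+1)$
  which exceeds $n$ and the length of every vertex within distance $n$
  from $i$. Pad the vertices to length $m$. An accepting path is then
  described by a coloring of the unit edges of an $m\times m$ grid. The
  horizontal lines spell the successive vertices. In the $s$-th strip, the
  vertical edges carry the letter $w_s$ and the states of a run of the
  automaton for $\erb{w_s}$. Strip $n+1$ runs an automaton for $F$, and
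  the remaining strips carry a dummy color. Correctness amounts to a fixed
  condition on each unit square, and a condition on the outer boundary
  which can be checked in time $O(m)$.

  An alternating machine guesses and checks the boundary. It then guesses
  the colors on the two median lines, universally selects a quadrant, and
  repeats this down to a unit square, which it checks. The total time is
  $O(m+m/2+m/4+\cdots)$.

  2. The words from which a path labeled by $w$ leads to $F$ are accepted
  by a product of $|w|$ transducers and an automaton for $F$. This product
  has at most $2^{c(|w|+1)}$ states, for a constant $c$. If it accepts
  some word $x^m$, it accepts one with $m<2^{c(|w|+1)}$. A transducer
  machine guesses such a word in linear time, by repeatedly doubling the
  number of letters $x$ and optionally adding one. It then proceeds as in
  the proof of $1\Rightarrow4$ in Theorem~\ref{thm:equiv}.
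\end{proof}

\subsection{Closure properties}

\begin{proposition}
  The class $\BDR$ is closed under Boolean operations, concatenation,
  star, mirror image, non-erasing morphisms and inverse morphisms.
\end{proposition}

\begin{proof}
  We use the deterministic machines of Theorem~\ref{thm:equiv}. They
  directly give closure under Boolean operations, mirror image and inverse
  morphisms. For the other operations, a machine guesses a factorization
  into non-empty words or a preimage of its input, letter by letter. It
  runs the given machines on the resulting words, whose total length is at
  most that of the input. Empty factors are handled by the finite control.
  This takes linear time, so Theorem~\ref{thm:equiv} applies again.
\end{proof}

\section{Comparison with Alternating Machines}\label{sec:alt}

We now show that the inclusion $\ATIME[n]\subseteq\BDR$ is optimal up to a
logarithmic factor.

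\subsection{Sweep arrays}

\begin{definition}
  Let $A$ be a finite set containing $0$, and let $k,\ell\geq1$. A
  \emph{sweep array} has \emph{cells} $(h,t)$ with $1\leq h\leq k$ and
  $0\leq t<2^\ell$. It is given by a \emph{direction} $d_h\in\{-1,+1\}$
  for each row $h$, and by a \emph{rule} $\varphi$. The \emph{value}
  $c(h,t)\in A$ of a cell is defined by
  \begin{equation}\label{eq:rule}
    c(h,t)=\varphi\bigl(h,t,\,c(h-1,t),\,c(h,t-d_h)\bigr),
  \end{equation}
  where positions outside the array have value $0$.
\end{definition}

Row $1$ is the lowest. Each row is computed from the one below it in a
single sweep. We identify a column $t$ with its $\ell$ binary digits, most
significant first, and write $t|_e$ for its prefix of length $e$. For a
binary word $\alpha$ of length at most $\ell$, let $I(\alpha)$ be the
interval of columns with prefix $\alpha$. Let $\entry(h,\alpha)$ be the
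position from which row $h$ enters this interval:
\[
  \entry(h,\alpha)=
  \begin{cases}
    (h,\ \min I(\alpha)-1)&\text{if }d_h=+1,\\
    (h,\ \max I(\alpha)+1)&\text{if }d_h=-1.
  \end{cases}
\]
We will use the following fact twice.
\begin{equation}\label{eq:entry}
  \parbox{0.8\textwidth}{If $\alpha$ is a prefix of $\beta$, then either
  $\entry(h,\beta)=\entry(h,\alpha)$, or the column of $\entry(h,\beta)$
  belongs to $I(\alpha)$.}
\end{equation}

\subsection{A game on sweep arrays}

We check the value of a cell by a two-player game, which is a variant of
the pebble game of Dymond and Tompa \cite{DT85}. Since naming a cell takes
more than $\ell$ bits, we also charge for the distance between successive
questions.

Prover begins by asserting a value for the cell $(k,2^\ell-1)$. Refuter
holds a \emph{pointer} $(h,\alpha)$, where $h$ is a row and $\alpha$ is a
binary word of length at most $\ell$. It is initially $(k,\eps)$. In one
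\emph{move}, Refuter does one of the following:
\begin{itemize}
\item increase or decrease $h$ by one;
\item append a bit to $\alpha$, or delete its last bit;
\item ask for the value of a cell of row $h$ whose column is
  $\min I(\alpha)-1$, $\min I(\alpha)$ or $\max I(\alpha)+1$.
\end{itemize}
Prover answers each question by asserting a value. A move which would take
the pointer out of its range, or which asks about a position outside the
array, has no effect. The value $0$ counts as asserted for all outside
positions. A \emph{contradiction} consists of three assertions, for a cell
$(h,t)$ and for $(h-1,t)$ and $(h,t-d_h)$, which violate \eqref{eq:rule}.

If the first assertion is true, Prover avoids contradictions by answering
truthfully. If it is false, Refuter can trace the error along its row by
binary search, until it passes to the row below. Starting a new search on
every row may take about $k\ell$ questions. Refuter can avoid these
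restarts by asking, after each halving of the interval, for the entries of
all lower rows. This also takes about $k\ell$ questions. The strategy
below asks for the entries of the next $2^p$ rows once every $2^p$ steps,
following the familiar schedule of a binary counter (as in \cite{HS66}).
Prover can then undo many steps of the search only by giving up a
proportional number of rows.

\begin{lemma}\label{lem:game}
  If the first assertion is false, Refuter can force a contradiction in
  $O((k+\ell)\log(k+\ell))$ moves.
\end{lemma}

\begin{proof}
  The strategy may depend on the true values of the cells. Refuter
  maintains a \emph{current cell} $(j,t)$ and a \emph{depth} $e_h$ for
  each row $h\leq j$, such that:
  \begin{enumerate}
  \item[(i)] a false value has been asserted for $(j,t)$;
  \item[(ii)] for each row $h\leq j$, the true value has been asserted for
    $\entry(h,t|_{e_h})$;
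  \item[(iii)] $0\leq e_1\leq\dots\leq e_j\leq\ell$.
  \end{enumerate}
  Initially $(j,t)=(k,2^\ell-1)$ and all depths are $0$. Then (ii) holds
  because the positions $\entry(h,\eps)$ lie outside the array. Refuter
  uses two operations.

  \medskip\noindent\emph{Advancing.}
  Suppose first that $e_j<\ell$, and let $x=\entry(j,t|_{e_j+1})$. Unless
  $x=\entry(j,t|_{e_j})$, Refuter asks for $x$, and makes $x$ the current
  cell if the answer is false. In all cases, $e_j$ is then increased by
  one. If the current cell has not changed, (ii) clearly still holds. If
  it has changed, then by \eqref{eq:entry} the new column lies in the old
  interval $I(t|_{e_j})$, so (ii) is unaffected for lower rows by (iii).
  Moreover, the new column lies in the half of this interval which row $j$
  sweeps first. That half has the same entry as the whole interval, so
  (ii) holds for row $j$.

  Suppose now that $e_j=\ell$. By (ii), the true value has been asserted
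  for $(j,t-d_j)$. If $j=1$, there is already a contradiction. Otherwise
  Refuter asks for $(j-1,t)$. A true answer gives a contradiction. After a
  false answer, $(j-1,t)$ becomes the current cell.

  \medskip\noindent\emph{Updating a row.}
  This applies to a row $h<j$ such that $e_{h+1}=\dots=e_j$. Let
  $x=\entry(h,t|_{e_j})$. Unless $x=\entry(h,t|_{e_h})$, Refuter asks for
  $x$. If no question was needed or the answer is true, $e_h$ is set to
  $e_j$. If the answer is false, $x$ becomes the current cell, so that
  $j=h$, and no depth is changed. In this case the new column lies in
  $I(t|_{e_h})$ by \eqref{eq:entry}, so (ii) still holds for all rows up
  to $h$. In both cases (i)--(iii) are preserved, and afterwards
  $e_h=\dots=e_j$. Hence row $h-1$ can be updated next.

  \medskip\noindent\emph{The schedule.}
  Refuter plays in stages $s=1,2,\dots$ until a contradiction is found by
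  advancing. Let $j_s$ be the current row at the end of stage $s$, and let
  $E_s$ be its depth, with $j_0=k$ and $E_0=0$. Let $\nu(s)$ be the
  largest power of two dividing $s$. In stage $s$, Refuter advances once.
  Refuter then updates the rows below the current one, in decreasing
  order, down to row $\max(1,j_{s-1}-\nu(s))$. These updates continue even
  if the current cell changes on the way. The sequence $(j_s)$ is
  non-increasing, the depth of a given row never decreases, and
  \begin{equation}\label{eq:level}
    \text{at the end of stage $s$, every row $h$ with
    $j_{s-1}-\nu(s)\leq h\leq j_s$ has depth $E_s$.}
  \end{equation}

  \noindent\emph{The number of stages.}
  Suppose that $S$ stages are completed. We show that $S\leq\ell+2k$. Call
  a stage $s\leq S$ \emph{good} if
  \[
    j_{s-1}-j_r<\frac{r-s+1}{2}\qquad
    \text{for all $r$ with }s\leq r\leq S .
  \]
  A stage which is not good is the first of an interval of stages whose
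  length is at most twice the decrease of $j$ during that interval. Choose
  such an interval for the first stage which is not good, then for the
  first such stage after this interval, and so on. These intervals are
  disjoint and cover all stages which are not good. Since $j$ decreases by
  less than $k$ in all, at most $2k$ stages are not good.

  Let $s$ be good. Taking $r=s$ gives $j_s=j_{s-1}$. So the advance of
  stage $s$ increased the depth of the current row, and $E_s=E_{s-1}+1$.
  We claim that this progress is permanent:
  \begin{equation}\label{eq:perm}
    E_r\geq E_s\qquad\text{for all $r$ with }s\leq r\leq S.
  \end{equation}
  We argue by induction on $r$. Let $r>s$, and choose $p$ such that
  $2^p\leq r-s<2^{p+1}$. Some $r'\in\{s,\dots,r-1\}$ is a multiple of
  $2^p$. As $s$ is good, $j_{s-1}-j_r<2^p\leq\nu(r')$. Therefore
  \[
    j_{r'-1}-\nu(r')\ \leq\ j_{s-1}-\nu(r')\ \leq\ j_r\ \leq\ j_{r'} .
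  \]
  By \eqref{eq:level}, row $j_r$ had depth $E_{r'}$ at the end of stage
  $r'$. Its depth has not decreased since, so $E_r\geq E_{r'}\geq E_s$.
  This proves \eqref{eq:perm}.

  If $s<s'$ are both good, it follows that
  $E_{s'}=E_{s'-1}+1\geq E_s+1$. As $1\leq E_s\leq\ell$ at good stages,
  there are at most $\ell$ of them. Hence $S\leq\ell+2k$.

  \medskip\noindent\emph{The number of moves.}
  Between operations, Refuter keeps the word $\alpha$ of the pointer equal
  to $t|_{e_j}$. An advance appends at most one bit, and may then have to
  flip it. Apart from this, $\alpha$ changes only when $j$ decreases, and
  is then replaced by one of its prefixes. There are no more deletions
  than insertions, so $O(k+\ell)$ moves concern $\alpha$. In stage $s$,
  asking the questions, moving the pointer down the rows and bringing it
  back to the current row take $O(\nu(s))$ moves. Finally, for
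  $S'=\ell+2k+1$,
  \[
    \sum_{s=1}^{S'}\nu(s)\ \leq\sum_{0\leq p\leq\log S'}
    2^p\cdot\frac{S'}{2^p}\ \leq\ S'(1+\log S').\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:array}
  Suppose that to each input $w$ of length $n$ is associated a sweep array
  over a fixed set $A$, with $k,\ell=O(n+1)$. Suppose that $k$, $\ell$,
  $d_h$ and $\varphi$ can be computed from $w$ and their arguments in time
  $O(n+1)$, with rows written in unary and columns in binary. Then, for
  every $A'\subseteq A$, the set of inputs for which
  $c(k,2^\ell-1)\in A'$ belongs to $\ATIME[n\log n]$.
\end{lemma}

\begin{proof}
  Let $T=O(n\log n)$ be a time-constructible bound on the number of moves
  given by Lemma~\ref{lem:game}. An alternating machine existentially
  chooses a first assertion in $A'$. Then, $T$ times, it universally
  chooses a move and existentially chooses an element of $A$, which is
  Prover's answer if the move is a question. Each choice is made in a
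  fixed finite set and is recorded on a tape.

  The machine then checks that the record contains no contradiction. It
  universally selects three assertions. Each is the first assertion, a
  recorded answer or, for the two arguments of \eqref{eq:rule}, the
  implicit assertion for an outside position. The cell concerned by an
  answer is recovered in time $O(T)$, by replaying the moves with $h$ and
  $\alpha$ kept on two stacks. The machine rejects if the three assertions
  form a contradiction, and accepts otherwise.

  The total time is $O(T)$. If $c(k,2^\ell-1)\in A'$, truthful choices
  lead to acceptance. Otherwise the first assertion is false, and the
  machine rejects by Lemma~\ref{lem:game}.
\end{proof}

\subsection{From graphs to arrays}

\begin{theorem}\label{thm:atime}
  $\BDR\subseteq\ATIME[n\log n]$.
\end{theorem}

\begin{proof}
  Let $L\in\BDR$. By Theorem~\ref{thm:equiv}, there are total rational
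  functions $(f_a)_{a\in\Sigma}$, a word $u_0$ and a rational set $F$ such
  that $w=a_1\cdots a_n$ belongs to $L$ if and only if $u_n\in F$, where
  $u_s=f_{a_s}(u_{s-1})$. Let $(P_a,Q_a,\gamma_a)$ be a bimachine for
  $f_a$, as in Theorem~\ref{thm:bim}.

  We first make all lengths predictable. Choose $b\geq1$ such that $[u_0]$
  and all values of the maps $\gamma_a$ have length at most $2^b$. Add a
  blank letter, which changes no state and produces the empty output. Then
  pad $[u_0]$ and all outputs, empty or not, with blanks to length exactly
  $2^b$. Applying the padded bimachines in turn gives words
  $z_0,\dots,z_n$, where $z_s$ has length $2^{b(s+1)}$ and equals $[u_s]$
  once blanks are erased.

  Let $\ell=b(n+1)$ and $k=2n+2$. Column $t$ represents the position of
  $z_s$ whose binary expansion is $t|_{b(s+1)}$. Each position of $z_s$ is
  thus represented by an interval of columns. The rows are as follows.
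  \begin{itemize}
  \item Row $1$ holds the represented letter of $z_0$.
  \item For $1\leq s\leq n$, row $2s$ is directed from right to left. It
    holds the represented letter $x$ of $z_{s-1}$, copied from below, and
    the state $q$ of $Q_{a_s}$ at that position.
  \item For $1\leq s\leq n$, row $2s+1$ is directed from left to right. It
    holds the same letter $x$, the state $p$ of $P_{a_s}$ at that
    position, and the represented letter of $z_s$. The latter is the
    letter of $\gamma_{a_s}(p,x,q)$ indexed by the last $b$ bits of
    $t|_{b(s+1)}$.
  \item Row $k$ runs from left to right over $z_n$ a deterministic
    automaton for $F$, which ignores blanks and end-markers.
  \end{itemize}
  In rows $2s$ and $2s+1$, the state is initial in the first column swept.
  Elsewhere, it is copied from the previous column if both columns
  represent the same position of $z_{s-1}$. If they do not, it is obtained
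  by one transition from the state and letter of the previous column. The
  last $\ell-bs$ bits of $t$ tell which case applies.

  This is a sweep array over a fixed finite set, and its rule is
  computable in linear time. The value of $(k,2^\ell-1)$ tells whether
  $u_n\in F$. We conclude by Lemma~\ref{lem:array}.
\end{proof}

Together with Proposition~\ref{prop:lower}, this shows that the simulation
of alternating time in \cite{CIV88,IJ87} is optimal up to a logarithmic
factor.

\begin{corollary}
  $\OCA\subseteq\ATIME[n\log n]$. In particular, if one-way cellular
  automata accept all deterministic context-sensitive languages, then
  $\DSPACE[n]\subseteq\ATIME[n\log n]$.
\end{corollary}

\section{Comparison with Linearly Bounded Graphs}

\subsection{Deterministic linear space}

Theorem~\ref{thm:atime} only gives deterministic space $n\log n$. To
obtain linear space, we navigate in a vertex without writing it down. The
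main tool is the method of Hopcroft and Ullman \cite{HU67} for moving
backwards along the run of a finite automaton. It is also the basis of the
composition of two-way transducers in \cite{CJ77}.

\begin{lemma}\label{lem:head}
  Let $X$ be a finite set of total rational functions on $\Gamma^*$. Given
  $u\in\Gamma^*$ and $f_1,\dots,f_n\in X$, a deterministic Turing machine
  can simulate a two-way read-only head on $[f_n(\cdots f_1(u)\cdots)]$ in
  space $O(|u|+n+1)$.
\end{lemma}

\begin{proof}
  We first show that, for $f\in X$, a head on $[f(v)]$ can be simulated by
  terminating procedures which use a finite memory and a head on
  $[v]=x_0\cdots x_r$. We use the notation of Theorem~\ref{thm:bim}, and
  write $p\cdot y$ for the state reached from $p$ by reading $y$.

  When the simulated head is in the factor $\gamma(p_i,x_i,q_i)$, the real
  head is on position $i$. The memory holds $p_i$, $q_i$ and the position
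  within the factor. It is initialized by one sweep in each direction. To
  move the simulated head past the end of a factor, we move the real head
  to the next non-empty factor in that direction. So it suffices to
  maintain $p_i$ and $q_i$ when the real head moves. This is immediate for
  $P$ on a right move and for $Q$ on a left move. By symmetry, it remains
  to compute $p_i$ when the head is on position $i$ and $p_{i+1}$ is
  known.

  For $h\leq i$, let $\lambda_h$ be the partial map on the states of $P$
  defined by
  \[
    \lambda_h(p)=p\cdot x_h\cdots x_{i-1}\qquad\text{whenever}\quad
    p\cdot x_h\cdots x_i=p_{i+1}.
  \]
  We have $\lambda_h(p_h)=p_i$. The map $\lambda_i$ is determined by $x_i$
  and $p_{i+1}$, and $\lambda_{h}(p)=\lambda_{h+1}(p\cdot x_h)$ for $h<i$.
  So these maps can be computed in finite memory while moving left, and
  their images shrink as $h$ decreases.

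  If $\lambda_i$ takes a single value, this value is $p_i$. Otherwise,
  move left to find the least $h$ such that $\lambda_h$ takes at least two
  values. Then $p_i$ is $\lambda_0(p_0)$ if $h=0$, and is the only value
  of $\lambda_{h-1}$ if $h>0$. To come back, choose two states with
  distinct images under $\lambda_h$, and run $P$ from both, starting at
  position $h$. The two runs are distinct until they read $x_i$, where
  they merge. This identifies position $i$.

  We now stack $n$ such simulations. The Turing machine keeps $u$ on one
  tape. On another tape, cell $s$ holds the name of $f_s$, and the memory
  and program counter of the procedures for $f_s$. These procedures call
  only those of level $s-1$. A call moves the tape head one cell to the
  left, and a return moves it one cell to the right. All calls terminate,
  by induction on $s$.
\end{proof}

The lemma also applies to partial functions, if we map every word outside
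the domain to a fresh letter $\bot$.

\begin{theorem}\label{thm:dspace}
  The languages accepted by rational graphs of bounded out-degree, from
  one vertex to a set of vertices decidable in deterministic logarithmic
  space, are exactly the deterministic context-sensitive languages. In
  particular, $\BDR\subseteq\DSPACE[n]$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:weber}, write each edge relation as a union of $k$
  rational functions. On an input of length $n$, enumerate in linear space
  the $k^n$ ways of choosing one function for each letter. For each
  choice, Lemma~\ref{lem:head} provides a head on the word reached from
  the initial vertex. This word has length $2^{O(n+1)}$. If it is not
  $\bot$, we run on it the machine which decides the final set, in space
  $O(n+1)$.

  Conversely, let $L\in\DSPACE[n]$ and let $\#$ be a fresh letter. The
  graph with edges $w\#^m\erb{a}wa\#^{2m}$, for $w\in\Sigma^*$ and
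  $m\geq1$, is rational and deterministic. It accepts $L$ from the vertex
  $\#$ to the set $\{w\#^{2^{|w|}}\mid w\in L\}$, which is decidable in
  logarithmic space.
\end{proof}

The same argument applies to the graphs themselves. By \cite{CM06b}, the
\emph{linearly bounded graphs} are, up to isomorphism, the graphs on words
such that $u\erb{a}v$ implies $|v|\leq|u|+1$ and each language
$\{u\#v\mid u\erb{a}v\}$ is context-sensitive. It is proved there that
they include the rational graphs of bounded out-degree. Using the naming
of vertices from that proof, we show that nondeterminism is not needed.

\begin{proposition}
  Every rational graph $G$ of bounded out-degree is isomorphic to a graph
  in which $y\erb{a}z$ implies $|z|\leq|y|+1$, and each language
  $\{y\#z\mid y\erb{a}z\}$ belongs to $\DSPACE[n]$.
\end{proposition}

\begin{proof}
  Write each edge relation of $G$ as the union of a finite set $X_a$ of
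  rational functions. View $X=\bigcup_aX_a$ as an alphabet disjoint from
  $\Gamma$. A \emph{name} is a word $uf_1\cdots f_n\in\Gamma^*X^*$ whose
  \emph{value} $f_n(\cdots f_1(u)\cdots)$ is defined. With two heads given
  by Lemma~\ref{lem:head}, one decides in deterministic linear space
  whether two words are names with the same value.

  A name is \emph{canonical} if it comes first, by length and then
  lexicographically, among the names with its value. This is also
  decidable in deterministic linear space, by enumerating the smaller
  words. Put $y\erb{a}z$ if $y$ and $z$ are canonical and, for some
  $f\in X_a$, $yf$ is a name with the same value as $z$. Then
  $|z|\leq|yf|=|y|+1$. The map sending a canonical name to its value is an
  isomorphism onto $G$.
\end{proof}

\subsection{Context-sensitive languages}

Linearly bounded graphs of bounded degree accept all context-sensitive
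languages \cite{CM06b}. We can now say what it would mean for rational
graphs to do the same. For a language $L$, a function $g$ and a fresh
letter $\#$, we write $L_g=\{w\#^{g(|w|)}\mid w\in L\}$. Let
$g_e(n)=n\lceil\log(n+2)\rceil^e$.

\begin{theorem}\label{thm:final}
  \leavevmode
  \begin{enumerate}
  \item If every context-sensitive language belongs to $\BDR$, then
    $\DSPACE[n]=\NSPACE[n]\subseteq\ATIME[n\log n]$.
  \item If some context-sensitive language does not belong to $\BDR$, then
    $\mathrm{ALOGTIME}\neq\mathrm{NL}$.
  \item A language $L$ satisfies $L_{g_e}\in\BDR$ for some integer
    $e\geq0$ if and only if $L\in\bigcup_{e\geq0}\ATIME[n\log^en]$.
  \item For $g(n)=n^2$ and every context-sensitive language $L$, we have
    $L_g\in\BDR$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Statement 1 follows from Theorems~\ref{thm:atime} and~\ref{thm:dspace}.

  For statement 2, suppose that $\mathrm{ALOGTIME}=\mathrm{NL}$ and let
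  $L\in\NSPACE[n]$. For $g(n)=2^n$, the language $L_g$ belongs to
  $\mathrm{NL}$, and hence to $\mathrm{ALOGTIME}$. We may assume that the
  alternating machine reads at most one input position on each branch: it
  guesses each letter it needs, and universally either checks the guess or
  continues. Given $w$, that one access to the padded input can be
  simulated in time $O(|w|+1)$. So $L\in\ATIME[n]$, and $L\in\BDR$ by
  Proposition~\ref{prop:lower}.

  For statements 3 and 4, note that the length of the padding can be
  checked in linear time with binary counters. Thus $L\in\ATIME[g(n)]$
  implies $L_g\in\ATIME[n]\subseteq\BDR$, both for $g=g_e$ and for
  $g(n)=n^2$. With \eqref{eq:cks}, this proves statement 4 and one
  direction of statement 3. Conversely, if $L_{g_e}\in\BDR$, padding the
  input and applying Theorem~\ref{thm:atime} gives
  $L\in\ATIME[n\log^{e+1}n]$.
\end{proof}

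\section{Conclusion}

Rational graphs of bounded degree accept the same languages as
deterministic rational graphs. These languages form a Boolean algebra of
deterministic context-sensitive languages, which coincides with
alternating linear time up to a logarithmic factor.
Figure~\ref{fig:hier} places this class in the hierarchy of \cite{CM06b}.
Its third and fourth levels accept different languages unless both
$\DSPACE[n]=\NSPACE[n]$ and $\NSPACE[n]\subseteq\ATIME[n\log n]$. By
Proposition~\ref{prop:sub}, the failure of either of these two statements
would also prove both conjectures of \cite[Table~1]{CM06a}.

\begin{figure}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|l|}
    \hline
    Graphs of bounded degree & Languages\\
    \hline
    Turing graphs & Recursively enumerable\\
    Linearly bounded graphs & Context-sensitive\\
    Rational graphs & Between $\ATIME[n]$ and
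      $\ATIME[n\log n]\cap\DSPACE[n]$\\
    Regular graphs & Context-free\\
    Finite graphs & Rational\\
    \hline
  \end{tabular}
  \caption{The hierarchy of graphs of bounded degree and their languages.}
  \label{fig:hier}
\end{figure}

We do not know whether the logarithmic factor in Theorem~\ref{thm:atime}
is necessary. It comes only from the updates in Lemma~\ref{lem:game},
since the number of stages is linear. Removing it would give
$\ATIME[n]=\BDR$, and would show that one-way cellular automata accept
exactly this class, up to the empty word.

\end{document}
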